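\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Mumford--Shah regions and $s$-John domains]{On a power-type John condition for the regions of Mumford--Shah minimizers in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every dimension the complement of the discontinuity set $K$ of a Mumford--Shah minimizer on a Lipschitz domain $\Omega\subset\R^n$ is a finite union of $s$-John domains. Their number, the exponent $s$ and the John constant depend only on $\Omega$ and on a bound for the datum. The main ingredient is an isoperimetric inequality in which boundary lying on $K$ is not counted. It holds for bounded minimizers of general scalar free discontinuity functionals with measurable coefficients. As a consequence, $\Omega\setminus K$ supports the Sobolev inequalities of a $2n$-dimensional domain and a piecewise weighted Korn inequality, with constants independent of the minimizer.
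\end{abstract}

\maketitle

\section{Introduction}

In a free discontinuity problem the domain of the unknown function is itself unknown. It is therefore a basic question whether the usual inequalities for Sobolev functions hold on this domain, with constants that can be fixed in advance. The standard sufficient condition is that of a \emph{John domain}: every point can be joined to a center by a curve whose distance from the boundary grows linearly. On such domains the constants in the inequalities of Sobolev--Poincar\'e and Korn are controlled by the John constant \cite{ADM,Bojarski}.

Friedrich \cite{Friedrich} showed that every smooth, simply connected planar domain can be cut into John domains with uniform constants by adding little boundary, and he used this to derive a piecewise Korn inequality \cite{FriedrichKorn}. In three dimensions the corresponding statement is false even for topological balls (see Example \ref{ex: needles}). The domains of main interest, however, come from minimizing an energy. In this article we use minimality as a substitute for planar topology.

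The model problem is the Mumford--Shah functional \cite{MS}
\begin{equation}\label{eq: MS}
\int_\Omega|\nabla u|^2\,dx+\Hn(J_u)+\int_\Omega|u-g|^2\,dx,\qquad u\in SBV(\Omega),
\end{equation}
where $g\in L^\infty(\Omega)$. For a minimizer $u$ we set $K=\Omega\cap\overline{J_u}$ and call the connected components of $\Omega\setminus K$ its \emph{regions}.

For $n=2$ the regions are well understood. Bonnet and David \cite{BD,David} established a local John condition, which Labourie, Lamberti and Lemenant \cite{LLL} extended to the Griffith energy. Proofs of the planar Mumford--Shah conjecture have recently been given in \cite{Deangelis,OpenAI}.

For $n\ge3$ it is known that $K$ is Ahlfors regular \cite{DCL} and that its singular points form a porous subset \cite{MaddalenaSolimini,Rigot}. This suffices for the higher integrability of $\nabla u$ \cite{DF}. It does not exclude regions with long, arbitrarily thin tentacles or with cusps of infinite order. Results on the regions are available for problems without bulk energy: for quasiminimal boundaries with two phases \cite{DS}, for minimal partitions, where blow-ups are cones \cite{TC}, and for quasiminimal sets in dimension at most three \cite{LT}. To our knowledge, no John-type condition and no Sobolev inequality for the regions of \eqref{eq: MS} has been published for $n\ge3$.

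We call a domain a $(\varrho,s)$-John domain if the curves in the John condition have distance at least $\varrho t^s$ from the boundary at time $t$ (see Definition \ref{def: John}). Our main result is the following.

\begin{theorem}\label{th: main}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $R>0$. There are $s\ge1$, $\varrho>0$ and $N\in\N$, depending only on $\Omega$ and $R$, with the following property. For every $g$ with $\|g\|_\infty\le R$ and every minimizer $u$ of \eqref{eq: MS} one has
\[
\Omega\setminus K=U_1\cup\ldots\cup U_N,
\]
where $U_1,\ldots,U_N$ are (possibly overlapping) $(\varrho,s)$-John domains. In particular, every region of $u$ is an $s$-John domain.
\end{theorem}

Thus the regions have at worst cusps of a fixed polynomial order. This holds at all singular points of $K$ and up to $\partial\Omega$. Behind the theorem is the isoperimetric inequality
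\begin{equation}\label{eq: iso MS}
|E|^{1-\frac1{2n}}\le C\Big(\Hn\big((\partial^*E\cap\Omega)\setminus K\big)+|E|\Big)
\end{equation}
for all sets $E\subset\Omega$ of finite perimeter. Its proof uses no regularity theory, and we give it for functionals with $p$-growth and merely measurable coefficients (Theorem \ref{th: iso}). It implies that $W^{1,q}(\Omega\setminus K)$ embeds into $L^{2nq/(2n-q)}(\Omega)$ for $1\le q<2n$ with a uniform constant, and that Poincar\'e's inequality holds on each region.

Let us also say what is not proved. We do not obtain the linear John condition $s=1$, and our exponent $s$ is not explicit. The constants are uniform on the sets $U_j$, but the John constant of a whole region may depend on $u$. Vector-valued problems are covered only for $p$ close to one, and the Griffith energy is not covered.

Our starting point is a classical argument which excludes small isolated regions (see \cite{BD}, \cite[Section 68]{David} and \cite[Proposition 3.1]{LLL}). One gives $u$ on the region the value of a neighbor and removes a piece of the common interface. We apply this to an \emph{arbitrary} set $E$, which first has to be cut loose. A single removed piece cannot pay for this cut, and a given constant matches the neighbors of $E$ only in a few places. The key step is to average over the constant. An interface of size $r$ can be removed for an interval of constants of length about $r^{1/2}$. Hence the cut controls the $(n-\frac12)$-dimensional Hausdorff content of $E$, which gives \eqref{eq: iso MS}. We then apply \eqref{eq: iso MS} to geodesic balls that avoid a neighborhood of the singular set and obtain the John curves.

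Section \ref{sec: prelim} contains the definitions and the general isoperimetric inequality. In Section \ref{sec: removal} we show how to remove one interface, and in Section \ref{sec: iso} we carry out the averaging. The curves are constructed in Section \ref{sec: curves}. Section \ref{sec: main} contains the proof of Theorem \ref{th: main} and the application to the inequalities of Sobolev, Poincar\'e and Korn.

\section{Preliminaries}\label{sec: prelim}

\subsection{John domains}

Curves are always parametrized by arc length. The following notion is taken from \cite{SS}.

\begin{definition}\label{def: John}
Let $\varrho>0$ and $s\ge1$. A bounded domain $U\subset\R^n$ is a \emph{$(\varrho,s)$-John domain} with center $z\in U$ if every $x\in U$ is joined to $z$ by a curve $\gamma:[0,l]\to U$ with $\gamma(0)=x$ and
\[
\dist(\gamma(t),\partial U)\ge\varrho t^s\qquad\text{for all }t\in[0,l].
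\]
We speak of an \emph{$s$-John domain} if this holds for some $\varrho>0$.
\end{definition}

Bounded Lipschitz domains are $1$-John domains. For a $(\varrho,1)$-John domain we have
\begin{equation}\label{eq: center}
\dist(z,\partial U)\ge\tfrac12\varrho\diam U.
\end{equation}

\begin{example}\label{ex: needles}
Remove from $(0,1)^3$ very thin closed prisms around the segments $\{(\frac ik,\frac jk)\}\times[0,\frac12]$, $1\le i,j<k$. The resulting domain $\Omega_k$ is a topological ball with $\mathcal H^2(\partial\Omega_k)\le7$. Every point of $\Omega_k$ with $x_3\le\frac12$ has distance at most $\frac1k$ from $\partial\Omega_k$.

Let $k>8/\varrho$ and let $U\subset\Omega_k$ be a $(\varrho,1)$-John domain containing a point with $x_3<\frac14$. The John curve of this point has length at most $\frac1{\varrho k}$. So the center lies below height $\frac12$, and \eqref{eq: center} gives $\diam U\le\frac2{\varrho k}$. The isoperimetric inequality yields $\mathcal H^2(\partial U)\ge c\varrho k|U|$. Hence every partition of $\Omega_k$ into $(\varrho,1)$-John domains has total boundary area at least $c\varrho k$.
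\end{example}

\subsection{Formulation of the isoperimetric inequality}

Let $n\ge2$, $m\ge1$, $1<p<\infty$ and $\Lambda\ge1$, and set
\[
\alpha=1-\tfrac1p,\qquad\lambda=n-1+m\alpha.
\]
Let $f:\Omega\times\R^{m\times n}\to\R$ and $\varphi:\Omega\times S^{n-1}\to\R$ be Borel functions with
\[
\Lambda^{-1}|\xi|^p\le f(x,\xi)\le\Lambda|\xi|^p,\qquad\Lambda^{-1}\le\varphi(x,\nu)=\varphi(x,-\nu)\le\Lambda.
\]
No continuity or convexity is assumed. For Borel sets $A\subset\Omega$ we define
\[
F(u;A)=\int_Af(x,\nabla u)\,dx+\int_{J_u\cap A}\varphi(x,\nu_u)\,d\Hn.
\]
Finally, let $Z\subset\R^m$ be a compact convex set with nonempty interior.

\begin{definition}
A function $u\in SBV(\Omega;Z)$ is a \emph{$\Lambda$-minimizer} of $F$ if
\begin{equation}\label{eq: min}
F(u;\Omega)\le F(v;\Omega)+\Lambda|\{u\ne v\}|\qquad\text{for all }v\in SBV(\Omega;Z).
\end{equation}
\end{definition}

For a set $E\subset\Omega$ of finite perimeter in $\Omega$ we write
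\[
\Pi(E;A)=\Hn\big((\partial^*E\cap A)\setminus J_u\big),\qquad\Pi(E)=\Pi(E;\Omega).
\]
This is the area of the cut needed to detach $E$. We denote by $E^1$ the set of points of $\Omega$ where $E$ has density one. The Hausdorff content $\mathcal H^\lambda_\infty(A)$ is the infimum of $\sum_ir_i^\lambda$ over all coverings of $A$ by balls with radii $r_i$.

\begin{theorem}\label{th: iso}
Let $\Omega$ be a $(\varrho_0,1)$-John domain and assume $\lambda<n$. There is $C=C(n,m,p,\Lambda,Z,\varrho_0,\diam\Omega)$ such that for every $\Lambda$-minimizer $u$ and every $E\subset\Omega$ of finite perimeter in $\Omega$
\begin{equation}\label{eq: boxing}
\mathcal H^\lambda_\infty(E^1)\le C\big(\Pi(E)+|E|\big).
\end{equation}
In particular, $|E|^{\lambda/n}\le C(\Pi(E)+|E|)$.
\end{theorem}

\begin{rem}\label{rem: examples}
(i) For $m=1$ we have $\lambda=n-\frac1p$, so the assumption $\lambda<n$ always holds. A minimizer of \eqref{eq: MS} satisfies $|u|\le R$ by truncation. It is thus a $\Lambda$-minimizer with $p=2$, $Z=[-R,R]$ and $\Lambda=1+4R^2$. Since $\Hn(K\setminus J_u)=0$ (see Theorem \ref{th: known}), we obtain \eqref{eq: iso MS}.

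(ii) A density $W$ with $\Lambda^{-1}|\xi|^p-\Lambda\le W(x,\xi)\le\Lambda|\xi|^p+\Lambda$ differs from an admissible $f$ by a bounded function, which can be absorbed in \eqref{eq: min}. For $n=m=3$ and $p<\frac32$ the theorem therefore applies to nonlinearly elastic brittle bodies confined to a convex container.
\end{rem}

\subsection{Notation and known results}

We refer to \cite{AFP} for $SBV$ functions and sets of finite perimeter. Balls are open, $\omega_n=|B(0,1)|$, and $P(E;A)=\Hn(\partial^*E\cap A)$. We set
\[
\E(v;A)=\int_A|\nabla v|^p\,dx+\Hn(J_v\cap A).
\]
For $\tilde v(x)=r^{-\alpha}(v(y+rx)-a)$ one has
\begin{equation}\label{eq: scaling}
\E(\tilde v;A)=r^{1-n}\E(v;y+rA).
\end{equation}
For scalar $v\in SBV(A)$ the coarea formula gives
\begin{equation}\label{eq: coarea}
\int_\R\Hn\big((\partial^*\{v>t\}\cap A)\setminus J_v\big)\,dt=\int_A|\nabla v|\,dx.
\end{equation}
Replacing a $\Lambda$-minimizer by a constant, in $\Omega$ or in a ball, we find $M=M(n,\Lambda,\diam\Omega)$ with
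\begin{equation}\label{eq: upper}
\E(u;\Omega)\le M,\qquad\E(u;B(x,r))\le Mr^{n-1}\quad\text{for all }B(x,r)\subset\Omega.
\end{equation}

We say that $K$ \emph{is a graph in} a ball $B\subset\Omega$ if $K\cap B=\Gamma\cap B$, where $\Gamma$ is the graph of a $1$-Lipschitz function over some hyperplane. This includes the case $K\cap B=\emptyset$. The following known facts are not used in the proof of Theorem \ref{th: iso}.

\begin{theorem}\label{th: known}
There are $r_0>0$ and $C_0\ge2$, depending only on $n$ and $R$, such that the following holds. If $u$ minimizes \eqref{eq: MS} with $\|g\|_\infty\le R$, then $\Hn(K\setminus J_u)=0$. Moreover, for $x\in K$ and $r\le r_0$ with $B(x,2r)\subset\Omega$,
\begin{itemize}
\item[(i)] $\Hn(K\cap B(x,r))\ge C_0^{-1}r^{n-1}$,
\item[(ii)] there is $y\in K\cap B(x,r/2)$ such that $K$ is a graph in $B(y,r/C_0)$.
\end{itemize}
\end{theorem}

The first assertion and (i) go back to \cite{DCL}, see \cite[Theorem 7.21]{AFP}. Assertion (ii) is due to Rigot \cite{Rigot} and to Maddalena and Solimini \cite{MaddalenaSolimini}, and it relies on \cite[Theorems 8.2 and 8.3]{AFP}. See also \cite[Proposition 2.1]{DF}.

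\section{Removal of interfaces}\label{sec: removal}

The results of this section do not involve minimality.

\subsection{Balls with two phases}

We show that a ball which is half filled by a set $E$ contains a ball of comparable size which meets $\partial^*E$ substantially and in which a given function is almost constant outside $E$. We begin with a qualitative version.

\begin{lemma}\label{lemma: blow-up}
Let $B$ be a ball, let $z\in SBV(B)$ with $\E(z;B)<\infty$, and let $P(E;B)<\infty$. Then $\Hn$-a.e.\ $y\in\partial^*E\cap B$ has the following property. For every $\eps>0$ and all sufficiently small $\rho$ there is $a\in\R$ with
\[
|\{x\in B(y,\rho)\setminus E:|z(x)-a|>\eps\rho^\alpha\}|\le\eps\rho^n.
\]
\end{lemma}

\begin{proof}
The measure $A\mapsto\E(z;A\setminus\partial^*E)$ is finite and vanishes on $\partial^*E$. By \cite[Theorem 2.56]{AFP}, $\Hn$-a.e.\ $y\in\partial^*E\cap B$ satisfies
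\[
\E(z;B(y,\rho)\setminus\partial^*E)=o(\rho^{n-1}).
\]
Fix such a point in the reduced boundary and let $\nu$ be the outer normal there. Set $D=\{x\in B(0,1):x\cdot\nu>\kappa\}$, where $\kappa\in(0,\frac12)$ satisfies $\omega_{n-1}\kappa\le\eps/2$. De Giorgi's blow-up theorem \cite[Theorem 3.59]{AFP} gives
\[
P(E;y+\rho D)=o(\rho^{n-1}),\qquad\big|B(y,\rho)\setminus\big(E\cup(y+\rho D)\big)\big|\le\big(\tfrac\eps2+o(1)\big)\rho^n.
\]
Let $a_\rho$ be a median of $z$ in $y+\rho D$ and let $z_\rho(x)=\rho^{-\alpha}(z(y+\rho x)-a_\rho)$. By \eqref{eq: scaling} we get $\E(z_\rho;D)\to0$. The truncations of $z_\rho$ at the levels $\pm1$ have median zero, and their total variation in $D$ tends to zero. By Poincar\'e's inequality in $BV(D)$, $z_\rho\to0$ in measure on $D$. The claim follows with $a=a_\rho$.
\end{proof}

In the uniform version the function need not be bounded. We deal with this by subtracting constants on a Caccioppoli partition, as in \cite{FriedrichComp}. Set $c_n=2^{-n}\omega_{n-1}$.

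\begin{lemma}\label{lemma: two phases}
For $L,\eps>0$ there is $\tau=\tau(n,m,p,L,\eps)\in(0,1)$ such that the following holds. Let $B$ be a ball of radius $r$, and let $v\in SBV(B;\R^m)$ and $E$ satisfy
\[
|E\cap B|=\tfrac12|B|,\qquad\E(v;B)+P(E;B)\le Lr^{n-1}.
\]
Then there are a ball $B(y,\rho)\subset B$ with $\rho\ge\tau r$ and $a\in\R^m$ such that
\begin{align}
&P(E;B(y,\rho/2))\ge c_n\rho^{n-1},\label{eq: two1}\\
&|\{x\in B(y,\rho)\setminus E:|v(x)-a|>\eps\rho^\alpha\}|\le\eps\rho^n.\label{eq: two2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq: scaling} we may assume $B=B(0,1)$ and $E\subset B$. Suppose that $(v_k,E_k)$ is a counterexample for $\tau=1/k$. Passing to a subsequence, we have $E_k\to E$ in $L^1(B)$ with $|E|=\frac12|B|$. Thus $0<P(E;B)<\infty$.

\smallskip\noindent\emph{Step 1: Compactness up to constants.} Let $w_k$ be one fixed component of $v_k$. By \eqref{eq: coarea} there is $t_k\in(0,1)$ with
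\[
\sum_{i\in\mathbb Z}\Hn\big((\partial^*\{w_k>t_k+i\}\cap B)\setminus J_{w_k}\big)\le\int_B|\nabla w_k|\,dx\le C.
\]
A point has density $\frac12$ for at most two sets of a partition. Therefore the sets $\{t_k+i<w_k\le t_k+i+1\}$, $i\in\mathbb Z$, form a Caccioppoli partition of $B$ whose total perimeter is bounded in $k$.

We order these sets by decreasing volume and call them $P_{k,j}$, $j\in\N$. Then $0<w_k-b_{k,j}\le1$ on $P_{k,j}$ for suitable $b_{k,j}\in\R$. With $z_{k,j}=\min\{(w_k-b_{k,j})^+,1\}$ we have
\begin{equation}\label{eq: on piece}
w_k=b_{k,j}+z_{k,j}\qquad\text{on }P_{k,j}.
\end{equation}
By \cite[Theorems 4.8 and 4.19]{AFP}, along a diagonal subsequence $P_{k,j}\to P_j$ and $z_{k,j}\to z_j$ in $L^1(B)$ for all $j$. Here $(P_j)_j$ is a Caccioppoli partition of $B$, and $z_j\in SBV(B)$ satisfies $\E(z_j;B)<\infty$.

\smallskip\noindent\emph{Step 2: Blow-up.} The set $E$ and the sets $P_j\setminus E$ again form a Caccioppoli partition. By \cite[Theorem 4.17]{AFP}, for $\Hn$-a.e.\ $y\in\partial^*E\cap B$ there is $j$ such that $E$ and $P_j\setminus E$ both have density $\frac12$ at $y$. Hence $|B(y,\rho)\setminus(E\cup P_j)|=o(\rho^n)$.

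We may also assume that $y$ has the property of Lemma \ref{lemma: blow-up} for all the functions $z_j$, and we use it with $\eps/(4m)$ in place of $\eps$. Together with \eqref{eq: on piece} and the convergences above this shows the following. For each sufficiently small $\rho$ and all large $k$, depending on $\rho$, there is $a_k\in\R$ with
\begin{equation}\label{eq: component}
\big|\big\{x\in B(y,\rho)\setminus E_k:|w_k(x)-a_k|>\tfrac\eps m\rho^\alpha\big\}\big|\le\tfrac\eps m\rho^n.
\end{equation}

\smallskip\noindent\emph{Step 3: Conclusion.} We apply Steps 1 and 2 to each of the $m$ components and choose a point $y$ of the reduced boundary of $E$ which is admissible for all of them. For small $\rho$ we have $B(y,\rho)\subset B$ and $P(E;B(y,\rho/2))>c_n\rho^{n-1}$. Fix such a $\rho$ for which also \eqref{eq: component} applies to all components. For large $k$, lower semicontinuity gives \eqref{eq: two1} for $E_k$, and \eqref{eq: component} gives \eqref{eq: two2} for $(v_k,E_k)$. As $\rho\ge1/k$ for large $k$, this is a contradiction.
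\end{proof}

\subsection{Closing the jump}

The next lemma is a variant of De Giorgi's slicing argument.

\begin{lemma}\label{lemma: closing}
For $L,\sigma>0$ there is $\eps=\eps(n,p,L,\sigma)\in(0,1)$ such that the following holds. Let $a\in Z$ and $v\in SBV(B(y,\rho);Z)$ satisfy
\[
\E(v;B(y,\rho))\le L\rho^{n-1},\qquad|\{x\in B(y,\rho):|v(x)-a|>\eps\rho^\alpha\}|\le\eps\rho^n.
\]
Then there are $\rho'\in(\rho/2,\rho)$ and $w\in SBV(B(y,\rho);Z)$ with $w=v$ outside $B(y,\rho')$ and $\E(w;\overline{B(y,\rho')})\le\sigma\rho^{n-1}$.
\end{lemma}

\begin{proof}
We will construct $w$ such that $w(x)$ lies on the segment between $a$ and $v(x)$. Then $w$ takes values in $Z$, and by \eqref{eq: scaling} we may assume $y=0$, $\rho=1$ and $a=0$.

Let $k\in\N$ and $h=\frac1{4k}$. Among $k$ disjoint annuli of width $2h$ in $\{\frac12<|x|<1\}$ there is one, $S=\{t<|x|<t+2h\}$, with $\E(v;S)\le L/k$. By Fubini's theorem there is $\rho'\in(t+h,t+2h)$ such that $v$ has an approximate limit $\tilde v$ at $\Hn$-a.e.\ point of $\partial B(0,\rho')$ and
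\[
\Hn\big(\partial B(0,\rho')\cap\{|\tilde v|>\eps\}\big)\le2\eps/h.
\]
Let $T$ be the nearest point projection of $\R^m$ onto $\overline{B(0,\eps)}$ and let $\zeta(x)=\min\{(|x|-t)^+/h,1\}$. We set $w=\zeta\,T(v)$ in $B(0,\rho')$ and $w=v$ elsewhere.

Up to a negligible set, the jump set of $w$ in $\overline{B(0,\rho')}$ is contained in the union of $J_v\cap S$ and $\partial B(0,\rho')\cap\{|\tilde v|>\eps\}$. Moreover $|\nabla w|\le(|\nabla v|+\eps/h)\chi_S$ in $B(0,\rho')$. Thus
\[
\E(w;\overline{B(0,\rho')})\le2^pL/k+2^p\omega_n(\eps/h)^p+2\eps/h.
\]
We first choose $k$ large and then $\eps$ small.
\end{proof}

\section{Proof of the isoperimetric inequality}\label{sec: iso}

The covering in the first step is the one familiar from proofs of Gustin's boxing inequality \cite{Gustin}.

\begin{proof}[Proof of Theorem \ref{th: iso}]
Let $z$ be the center of $\Omega$ and $B_0=B(z,\dist(z,\partial\Omega))$. If $|E|\ge\frac12|B_0|$, then \eqref{eq: boxing} follows from \eqref{eq: center}. So we assume $|E|<\frac12|B_0|$.

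\smallskip\noindent\emph{Step 1: Covering.} Let $x\in E^1$ and let $\gamma:[0,l]\to\Omega$ be its John curve, extended by $\gamma(t)=z$ for $t>l$. Consider the balls $B(\gamma(t),\varrho_0t)\subset\Omega$ for $0<t\le\dist(z,\partial\Omega)/\varrho_0$. The proportion of $E$ in these balls is continuous in $t$. It tends to one as $t\to0$, and it is less than $\frac12$ in the last ball $B_0$. So one of the balls is exactly half filled by $E$.

Vitali's covering lemma now yields disjoint balls $B_i=B(x_i,r_i)\subset\Omega$ with $|E\cap B_i|=\frac12|B_i|$ such that the balls $B(x_i,(3+2/\varrho_0)r_i)$ cover $E^1$. In particular $\sum_i|B_i|\le2|E|$. It suffices to show
\begin{equation}\label{eq: goal}
\sum_ir_i^\lambda\le C\big(\Pi(E)+|E|\big).
\end{equation}

\smallskip\noindent\emph{Step 2: Choice of the parameters.} Set $L=2M+1$ and $\sigma=c_n/(2\Lambda^2)$. Let $\eps$ be given by Lemma \ref{lemma: closing}, and let $\tau$ be given by Lemma \ref{lemma: two phases} for $L$ and $\eps/2$. Define
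\[
I=\{i:\Pi(E;B_i)\le(\tau r_i)^{n-1}\}.
\]
Since the balls are disjoint,
\begin{equation}\label{eq: bad}
\sum_{i\notin I}r_i^\lambda\le(\diam\Omega)^{m\alpha}\tau^{1-n}\,\Pi(E).
\end{equation}
For $i\in I$, \eqref{eq: upper} gives $\E(u;B_i)+P(E;B_i)\le Lr_i^{n-1}$. Lemma \ref{lemma: two phases} provides balls $B_i'=B(y_i,\rho_i)\subset B_i$ with $\rho_i\ge\tau r_i$ and values $a_i$ such that
\begin{equation}\label{eq: good}
P(E;B(y_i,\tfrac{\rho_i}2))\ge c_n\rho_i^{n-1},\qquad\big|\big\{x\in B_i'\setminus E:|u-a_i|>\tfrac\eps2\rho_i^\alpha\big\}\big|\le\eps\rho_i^n.
\end{equation}
After projecting $a_i$ onto $Z$ we may assume $a_i\in Z$. Since $Z$ is a convex body and $\rho_i\le\diam\Omega$, the set $Z_i=\{a\in Z:|a-a_i|\le\frac\eps2\rho_i^\alpha\}$ satisfies
\begin{equation}\label{eq: Zi}
\mathcal L^m(Z_i)\ge c\rho_i^{m\alpha}.
\end{equation}

\smallskip\noindent\emph{Step 3: Comparison for a fixed constant.} Fix $a\in Z$ and let $v=a\chi_E+u\chi_{\Omega\setminus E}$. By \cite[Theorem 3.84]{AFP} we have $v\in SBV(\Omega;Z)$. Up to a negligible set $J_v\subset J_u\cup\partial^*E$, and the normals agree up to sign. Hence the finite measure
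\[
\mu(A)=F(u;A)+\int_{(\partial^*E\cap A)\setminus J_u}\varphi(x,\nu_E)\,d\Hn
\]
satisfies, for all Borel sets $A\subset\Omega$,
\begin{equation}\label{eq: mu}
F(v;A)\le\mu(A),\qquad P(E;A)\le\Lambda\mu(A),\qquad\mu(\Omega)\le F(u;\Omega)+\Lambda\Pi(E).
\end{equation}

Let $I'$ be any finite set of indices $i\in I$ with $a\in Z_i$. For $i\in I'$ we have
\[
\E(v;B_i')\le\E(u;B_i')+\Pi(E;B_i)\le(M+1)\rho_i^{n-1}.
\]
Moreover, by \eqref{eq: good} the set $\{|v-a|>\eps\rho_i^\alpha\}\cap B_i'$ has measure at most $\eps\rho_i^n$. So we can apply Lemma \ref{lemma: closing} in each of these balls.

We obtain $w\in SBV(\Omega;Z)$ and closed balls $D_i$ with $B(y_i,\rho_i/2)\subset D_i\subset B_i'$ such that $w=v$ outside $\bigcup_{i\in I'}D_i$. By \eqref{eq: good} and \eqref{eq: mu},
\[
F(w;D_i)\le\Lambda\sigma\rho_i^{n-1}=\frac{c_n}{2\Lambda}\rho_i^{n-1}\le\mu(D_i)-\frac{c_n}{2\Lambda}\rho_i^{n-1}.
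\]
Also $|\{w\ne u\}|\le|E|+\sum_i|B_i|\le3|E|$. Therefore \eqref{eq: min} and \eqref{eq: mu} yield
\[
F(u;\Omega)\le F(u;\Omega)+\Lambda\Pi(E)-\frac{c_n}{2\Lambda}\sum_{i\in I'}\rho_i^{n-1}+3\Lambda|E|.
\]
As $I'$ was arbitrary, we conclude that
\begin{equation}\label{eq: fixed a}
\sum_{i\in I}\chi_{Z_i}(a)\,\rho_i^{n-1}\le C\big(\Pi(E)+|E|\big)\qquad\text{for all }a\in Z.
\end{equation}

\smallskip\noindent\emph{Step 4: Averaging.} The balls $B_i'$ and the sets $Z_i$ do not depend on $a$. We integrate \eqref{eq: fixed a} over $Z$ and use \eqref{eq: Zi} to get
\[
\sum_{i\in I}\rho_i^{n-1+m\alpha}\le C\big(\Pi(E)+|E|\big).
\]
With $\rho_i\ge\tau r_i$ and \eqref{eq: bad} this gives \eqref{eq: goal}. Finally, $\lambda<n$ implies $|E|\le C\sum_ir_i^n\le C(\sum_ir_i^\lambda)^{n/\lambda}$.
\end{proof}

\section{Construction of curves}\label{sec: curves}

From now on $\Omega$, $R$ and $u$ are as in Theorem \ref{th: main}, and $p=2$. All constants depend only on $\Omega$ and $R$ unless stated otherwise. We write
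\[
d(x)=\dist(x,\R^n\setminus\Omega),\qquad\delta(x)=\dist\big(x,K\cup(\R^n\setminus\Omega)\big).
\]
Inequality \eqref{eq: iso MS} provides many curves in $\Omega\setminus K$, but they might pass through very narrow openings. Such openings lie near $\partial\Omega$ or near points where $K$ is not a graph on a definite scale. We first show that they can be closed at a polynomially small cost.

\subsection{Exceptional sets}

\begin{lemma}\label{lemma: boundary}
There are $C_1>1$ and $\beta\in(0,1)$ such that the following holds for all sufficiently small $\eta>0$, where $S_\eta=\Omega\cap\{d\le C_1\eta\}$.
\begin{itemize}
\item[(i)] There is a homeomorphism $\Phi$ of $\R^n$ such that $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz, $\Phi$ is the identity on $\Omega\setminus S_\eta$, and $\Phi(S_\eta)\subset S_\eta\cap\{d>\eta\}$.
\item[(ii)] $|S_\eta|\le C\eta$ and $\Hn(K\cap S_\eta)\le C\eta^\beta$.
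\end{itemize}
\end{lemma}

\begin{proof}
(i) By \cite[Lemma 1.5.1.9]{Grisvard} there is $X\in C_c^\infty(\R^n;\R^n)$ with $|X|\le1$ whose inner normal component on $\partial\Omega$ is bounded below by a positive constant. In a chart where $\Omega$ is an epigraph, the height above the graph then grows at a definite rate along $t\mapsto x+tX(x)$, for $x$ near $\partial\Omega$ and small $t$. Thus $d(x+tX(x))\ge ct$ for all $x\in\Omega$ and $0\le t\le t_0$. Since also $d(x+tX(x))\ge d(x)-t$, there is $\kappa\in(0,1)$ with
\[
d(x+tX(x))\ge\kappa(t+d(x))\qquad\text{for }x\in\Omega,\ 0\le t\le t_0.
\]
Set $C_1=8/\kappa$ and $\Phi(x)=x+\frac14(C_1\eta-d(x))^+X(x)$. For small $\eta$ the map $\Phi-\mathrm{id}$ is $\frac12$-Lipschitz, which gives the bounds on $\Phi$ and $\Phi^{-1}$. For $x\in\Omega$ we have $d(\Phi(x))\ge\kappa C_1\eta/4>\eta$. As $\Phi$ is injective and fixes $\Omega\setminus S_\eta$, it maps $S_\eta$ into $S_\eta\cap\{d>\eta\}$.

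(ii) The volume bound holds because $\Omega$ is Lipschitz. For the second bound we use hole filling. Let $e(\eta)=\E(u;\Omega\cap\{d\le\eta\})$. We test \eqref{eq: min} with $u\circ\Phi$, which equals $u$ on the open set $\Omega\setminus S_\eta$. By (i) this gives
\[
e(C_1\eta)\le C\big(e(C_1\eta)-e(\eta)\big)+C\eta
\]
with some $C>1$. Hence $e(\eta)\le(1-C^{-1})e(C_1\eta)+\eta$. Since $e\le M$, iteration yields $e(\eta)\le C\eta^\beta$ for some $\beta\in(0,1)$ and all $\eta>0$. It remains to recall $\Hn(K\setminus J_u)=0$.
\end{proof}

We call $y\in\Omega$ \emph{$h$-regular} if $B(y,10h)\subset\Omega$ and $K$ is a graph in $B(y,10h)$. Part (ii) of the next lemma is the usual consequence of porosity (compare \cite{DF}). We may decrease $\beta$ so that the same exponent works in both lemmas.

\begin{lemma}\label{lemma: singular}
\emph{(i)} For all $t>0$ we have $|\Omega\cap\{\delta<t\}|\le Ct$.

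\emph{(ii)} Let $\eta>0$ be sufficiently small and $h=\eta^2$. There is a closed set $W\subset\{\delta\le50h\}$ with $\Hn(\partial W)\le C\eta^\beta$ such that all points of $\{d>\eta\}\setminus W$ are $h$-regular.
\end{lemma}

\begin{proof}
(i) We may assume $t\le r_0$. The set $\Omega\cap\{d<3t\}$ has measure at most $Ct$. Every other point with $\delta<t$ lies within distance $t$ of a point $y\in K$ with $B(y,2t)\subset\Omega$. By Theorem \ref{th: known}(i) and $\Hn(K)\le M$, a maximal $2t$-separated set of such points $y$ has at most $Ct^{1-n}$ elements. The balls of radius $3t$ around them give the claim.

(ii) Let $\Sigma$ be the set of points of $\{d>\eta\}$ which are not $h$-regular. Each of them lies within distance $10h$ of $K$. We may assume $\Sigma\ne\emptyset$ and set
\[
A(t)=\Hn(\{x\in K:\dist(x,\Sigma)<t\}).
\]
Let $40C_0h\le t\le\eta/4$, and let $y_1,\ldots,y_k$ be a maximal $2t$-separated subset of $\Sigma$. The balls $B(y_i,3t)\subset\Omega$ cover the $t$-neighborhood of $\Sigma$. So \eqref{eq: upper} gives $A(t)\le Ckt^{n-1}$.

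We apply Theorem \ref{th: known}(ii) with $r=t/2$ at a point of $K\cap B(y_i,10h)$. We find $w_i\in K\cap B(y_i,t/2)$ such that $K$ is a graph in $B(w_i,\frac t{2C_0})$. As $10h\le\frac t{4C_0}$, all points of $B(w_i,\frac t{4C_0})$ are $h$-regular.

The balls $B(w_i,\frac t{8C_0})\subset B(y_i,t)$ are therefore disjoint subsets of $\{\frac t{8C_0}\le\dist(\cdot,\Sigma)<t\}$. Theorem \ref{th: known}(i) gives
\[
A(t)-A\big(\tfrac t{8C_0}\big)\ge ckt^{n-1}\ge c'A(t).
\]
Iterating from $t=\eta/4$ we obtain $A(20h)\le C(h/\eta)^\beta=C\eta^\beta$.

Now take a maximal $40h$-separated subset of $\Sigma$. The balls of radius $20h$ around its points are disjoint, and each contains a portion of $K$ of measure at least $ch^{n-1}$. So there are at most $C\eta^\beta h^{1-n}$ such points. The union $W$ of the closed balls of radius $40h$ around them has the desired properties.
\end{proof}

\subsection{Moving away from the discontinuity set}

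A curve through regular points can be pushed away from $K$.

\begin{lemma}\label{lemma: push}
Let $\gamma$ be a curve of length $l$ in $\Omega\setminus K$ which consists of $h$-regular points and whose endpoints lie in $\{\delta\ge h\}$. Then these endpoints are joined by a curve in $\{\delta\ge h\}$ of length at most $17(l+h)$.
\end{lemma}

\begin{proof}
Divide $\gamma$ by points $y_0,\ldots,y_k$ into $k\le l/h+1$ arcs of length at most $h$. Let $\Gamma_i$ be the graph which describes $K$ in $B(y_i,10h)$. Let $e_i$ be its vertical unit vector, oriented towards the side containing $y_i$.

Set $z_0=y_0$, $z_k=y_k$, and $z_i=y_i+2he_i$ otherwise. A point at vertical distance $H$ from $\Gamma_i$ has distance at least $H/\sqrt2$ from $\Gamma_i$. Hence $\delta(z_i)\ge h$, and the segment from $y_i$ to $z_i$ avoids $K$.

The points $z_i$ and $z_{i+1}$ are thus connected in $\overline{B(y_i,3h)}\setminus K$, and so they lie on the same side of $\Gamma_i$. We join them by the polygonal path with vertices
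\[
z_i,\quad z_i+6he_i,\quad z_{i+1}+6he_i,\quad z_{i+1}.
\]
It lies in $\overline{B(y_i,9h)}$ and has length at most $17h$, since $|z_i-z_{i+1}|\le5h$. On this side of $\Gamma_i$ the distance from $\Gamma_i$ does not decrease in direction $e_i$. On the middle segment it is at least $(6/\sqrt2-5/2)h>h$. So the path lies in $\{\delta\ge h\}$.
\end{proof}

We now use \eqref{eq: iso MS} to double the distance from $K\cup\partial\Omega$.

\begin{theorem}\label{th: doubling}
There are $s_0\ge1$, $r_1\in(0,1)$ and $C>0$ such that the following holds. If $0<r\le r_1$ and $\delta(x)\ge r$, then $x$ is joined to a point $x'$ with $\delta(x')\ge2r$ by a curve in $\{\delta\ge r^{s_0}\}$ of length at most $Cr^{1/(2n)}$.
\end{theorem}

\begin{proof}
Set $s_0=2(n+1)/\beta$, $\eta=r^{s_0/2}$ and $h=\eta^2=r^{s_0}$. Then $\eta\le\eta^\beta=r^{n+1}$. Throughout, $r_1$ is assumed to be sufficiently small. Let $\Phi$, $S_\eta$ and $W$ be given by Lemmas \ref{lemma: boundary} and \ref{lemma: singular}. The open set
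\[
O=\{d>\eta\}\setminus(K\cup W)
\]
contains $B(x,r/2)$. Let $\psi(y)$ be the infimum of the lengths of curves in $O$ from $x$ to $y$. The function $\psi$ is locally $1$-Lipschitz on the component of $O$ containing $x$, and we set $\psi=\infty$ elsewhere. Define
\[
G_t=\{\psi<t\},\qquad V(t)=|G_t|,\qquad E_t=\Omega\cap\Phi^{-1}(G_t).
\]

\smallskip\noindent\emph{Step 1: The cut of $E_t$.} The set $E_t$ is open. Since $\Phi(\Omega)\subset\{d>\eta\}$, we have
\[
\Phi(\Omega\cap\partial E_t)\subset\partial G_t\cap\{d>\eta\}\subset K\cup\partial W\cup\{\psi=t\}.
\]
By the coarea formula, $\Hn(\{\psi=t\})\le V'(t)$ for a.e.\ $t$. For such $t$ the set $E_t$ has finite perimeter \cite[Proposition 3.62]{AFP}. A point of $\Omega\setminus K$ which is mapped into $K$ lies in $S_\eta$, and its image lies in $K\cap S_\eta$. Lemmas \ref{lemma: boundary} and \ref{lemma: singular} therefore give
\begin{equation}\label{eq: cut}
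\Hn\big((\partial^*E_t\cap\Omega)\setminus K\big)\le C\big(V'(t)+\eta^\beta\big)\qquad\text{for a.e.\ }t.
\end{equation}

\smallskip\noindent\emph{Step 2: Volume growth.} For $t\ge r/2$ we have $V(t)\ge\omega_n(r/2)^n$. The sets $E_t$ and $G_t$ coincide outside $S_\eta$, and $|S_\eta|+\eta^\beta\le Cr^{n+1}\le\frac12V(t)$. So \eqref{eq: iso MS} and \eqref{eq: cut} imply
\[
V(t)^{1-\frac1{2n}}\le C\big(V'(t)+V(t)\big)\qquad\text{for a.e.\ }t\ge r/2.
\]
As long as $V(t)$ is below a small constant $c_1$, the last term can be absorbed, and then $(V^{1/(2n)})'\ge c$ almost everywhere. Since $V$ is nondecreasing,
\[
V(t)\ge\min\{c_1,\,c(t-r/2)^{2n}\}\qquad\text{for all }t\ge r/2.
\]

\smallskip\noindent\emph{Step 3: The curve.} By Lemma \ref{lemma: singular}(i) we have $|\Omega\cap\{\delta<2r\}|\le Cr<c_1$. For $t=C'r^{1/(2n)}$ with $C'$ large, $V(t)$ exceeds this measure. Hence $G_t$ contains a point $x'$ with $\delta(x')\ge2r$. It is joined to $x$ by a curve in $O$ of length less than $t$. All points of $O$ are $h$-regular and $h\le r$, so Lemma \ref{lemma: push} concludes the proof.
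\end{proof}

\section{Proof of the main result and application}\label{sec: main}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{th: main}]
Let $z_1,\ldots,z_N$ be a maximal $r_1/2$-separated subset of $\{\delta\ge r_1\}$. The number of these points is bounded in terms of $\Omega$ and $R$. We may repeat points so that $N$ is independent of $u$.

\smallskip\noindent\emph{Step 1: Curves to the centers.} Let $x\in\Omega\setminus K$ and $r=\min\{\delta(x),r_1\}$. We apply Theorem \ref{th: doubling} successively with the radii $2^kr$, $k=0,1,\ldots$, as long as $2^kr\le r_1$. The concatenated curve $\gamma$ ends in $\{\delta\ge r_1\}$.

If $\gamma(t)$ lies on the $k$-th piece, then summing a geometric series gives $t\le C(2^kr)^{1/(2n)}$. On this piece $\delta\ge(2^kr)^{s_0}$. With $s=2ns_0$ we obtain
\begin{equation}\label{eq: curve}
\delta(\gamma(t))\ge ct^s\qquad\text{for all }t.
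\end{equation}
We append a segment of length less than $r_1/2$ which ends at one of the points $z_j$. On it $\delta\ge r_1/2$, and the total length is bounded. So \eqref{eq: curve} persists with a smaller constant $c$, which we now fix.

\smallskip\noindent\emph{Step 2: The domains.} Let $U_j$ be the union of the balls $B(\gamma(t),\frac12\delta(\gamma(t)))$ over all curves $\gamma$ in $\Omega\setminus K$ which end at $z_j$ and satisfy \eqref{eq: curve}, and over all $t$. Each $U_j$ is open and connected. By Step 1 these sets have union $\Omega\setminus K$.

Let $y\in B(\gamma(t_0),\delta_0/2)$, where $\gamma$ is such a curve and $\delta_0=\delta(\gamma(t_0))$. We join $y$ to $\gamma(t_0)$ by a segment and then follow $\gamma$. Denote the arc length of this path by $\theta$. On the segment the distance from $\partial U_j$ is at least $\theta$. At a later point $\gamma(t)$ it is at least $\frac12\delta(\gamma(t))$, and $\theta\le\delta_0/2+t-t_0$.

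If $t-t_0\le\delta_0/2$, then $\delta(\gamma(t))\ge\delta_0/2\ge\theta/2$. Otherwise $\theta\le2t$, and \eqref{eq: curve} gives $\delta(\gamma(t))\ge c2^{-s}\theta^s$. By \eqref{eq: curve} the lengths of all these paths are uniformly bounded. So in each case the distance from $\partial U_j$ is at least $\varrho\theta^s$, with $\varrho=\varrho(\Omega,R)$.

Finally, a region $U$ is the union of some of the sets $U_j$. We join their centers to one of them by finitely many fixed curves in $U$. These have positive distance from $\partial U$, and so $U$ is an $s$-John domain.
\end{proof}

\subsection{Inequalities on the cracked domain}

We write $e(v)=\frac12(\nabla v+\nabla v^T)$. Weighted Korn inequalities on $s$-John domains are known \cite{JK}. We include a short proof of a non-optimal version.

\begin{theorem}\label{th: application}
In the situation of Theorem \ref{th: main} the following holds with $C=C(\Omega,R,q)$.
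\begin{itemize}
\item[(i)] For $1\le q<2n$, $q^*=\frac{2nq}{2n-q}$ and $v\in W^{1,q}(\Omega\setminus K)$,
\[
\|v\|_{L^{q^*}(\Omega)}\le C\|v\|_{W^{1,q}(\Omega\setminus K)}.
\]
\item[(ii)] For $1\le q<2n$ the embedding of $W^{1,q}(\Omega\setminus K)$ into $L^q(\Omega)$ is compact. For every region $U$ there is $C_U$, depending also on $q$, such that
\[
\inf_{a\in\R}\|v-a\|_{L^{q^*}(U)}\le C_U\|\nabla v\|_{L^q(U)}\qquad\text{for all }v\in W^{1,q}(U).
\]
\item[(iii)] Let $1<q<\infty$ and $b=s(q+n)+1$. For every $v\in W^{1,q}_{\rm loc}(\Omega\setminus K;\R^n)$ there are skew-symmetric matrices $A_1,\ldots,A_N$ with
\[
\sum_{j=1}^N\int_{U_j}\dist(x,\partial U_j)^b\,|\nabla v-A_j|^q\,dx\le C\int_{\Omega\setminus K}|e(v)|^q\,dx.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) By truncation we may assume that $v$ is bounded and nonnegative. Then $v\in SBV(\Omega)$ and $\Hn(J_v\setminus K)=0$ by \cite[Proposition 4.4]{AFP}. Minkowski's inequality, \eqref{eq: iso MS} and \eqref{eq: coarea} yield
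\[
\|v\|_{L^{2n/(2n-1)}(\Omega)}\le\int_0^\infty|\{v>t\}|^{1-\frac1{2n}}\,dt\le C\int_\Omega(|\nabla v|+v)\,dx.
\]
This is the case $q=1$. For $q>1$ we apply it to $v^\theta$ with $\theta=\frac{q(2n-1)}{2n-q}$. H\"older's inequality then gives $\|v\|_{L^{q^*}}^\theta\le C\|v\|_{L^{q^*}}^{\theta-1}\|v\|_{W^{1,q}}$.

(ii) By Rellich's theorem on balls in $\Omega\setminus K$, a bounded sequence has a subsequence which converges almost everywhere. By (i) it is bounded in $L^{q^*}$ with $q^*>q$, so it converges in $L^q$. As $U$ is connected, the usual contradiction argument gives Poincar\'e's inequality in $L^q(U)$. We then apply (i) to $(v-a)\chi_U$.

(iii) Fix $j$ and write $\delta_j=\dist(\cdot,\partial U_j)$ and $H=\|e(v)\|_{L^q(U_j)}$. For $y\in U_j$ let $B_y=B(y,\delta_j(y)/2)$. Korn's inequality on balls gives a skew-symmetric matrix $A(y)$ with $\|\nabla v-A(y)\|_{L^q(B_y)}\le CH$.

The John curve from $y$ to $z_j$ has length at most $C$ and stays in $\{\delta_j\ge h\}$, where $h=c\delta_j(y)^s$. We divide it into at most $C/h$ arcs of length at most $h/4$. If $y',y''$ are the endpoints of such an arc, then $B_{y'}\cap B_{y''}$ contains $B(y',h/4)$. Hence $|A(y')-A(y'')|\le Ch^{-n/q}H$. With $A_j=A(z_j)$ we obtain $|A(y)-A_j|\le Ch^{-1-n/q}H$, and thus
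\[
\int_{B_y}|\nabla v-A_j|^q\,dx\le C\delta_j(y)^{n-s(q+n)}H^q.
\]
The set $U_j\cap\{2^{-k-1}<\delta_j\le2^{-k}\}$ is covered by at most $C2^{kn}$ balls $B_y$ centered in it. Its contribution to the weighted integral is therefore at most $C2^{-k}H^q$. We sum over all $k$ with $2^{-k-1}\le\diam\Omega$, and then over $j$.
\end{proof}

\end{document}
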